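\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\newcommand{\St}{\mathrm{St}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\Sch}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CR}{\mathcal{R}}
\newcommand{\CQ}{\mathcal{Q}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CL}{\mathcal{L}}
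\newcommand{\CN}{\mathcal{N}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CV}{\mathcal{V}}\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Cotangent and Hochschild cohomology of Pl\"ucker algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $i$ for which the cotangent cohomology module $T^i$ of a Pl\"ucker algebra vanishes. The answer holds over every field, except that a short list of sporadic zeros is established only in characteristic $0$ or $p>i$. The main tool is a characteristic free vanishing theorem for the Hochschild cohomology of the cone over any flag variety, proved by Frobenius splitting. We also show that Wahl's question on the square of the Pl\"ucker ideal has a negative answer in every positive characteristic.
\end{abstract}

\section*{Introduction}
Let $k$ be a field of characteristic $p\ge0$ and let $A$ be the Pl\"ucker algebra of the Grassmannian $\GG(r,n)$, where $2\le r\le n/2$ and $n\ge5$. Its dimension is $d=r(n-r)+1$. For $p=0$, Christophersen and Ilten \cite[Theorem 3.1]{CI} proved that the cotangent cohomology $T^i_A$ is zero for $1\le i\le d-1$, and that $T^d_A=0$ exactly when $r=2$. Above $d$ they found one non-zero module, $T^{10}_A$ for $\GG(2,6)$.

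We remove both the hypothesis on $k$ and the bound on $i$. Their statement holds over every field. For $i>d$, again over every field, $T^i_A\ne0$ outside the cases
\[
\begin{array}{ll@{\qquad\quad}ll}
\GG(2,n):& i=d+2, & \GG(2,5):& i=8,11,12,13,15,\\
\GG(2,6):& i=13, & \GG(3,6):& i=11.
\end{array}\tag{$*$}
\]
In these cases $T^i_A=0$ if $p=0$ or $p>i$; we do not decide them for $0<p\le i$. In particular, if $r\ge3$ and $n\ge7$, then in every characteristic $T^i_A$ vanishes precisely for $1\le i\le d-1$. See Theorem \ref{main}.

The range above $d$ is reached through Hochschild cohomology. Let $A$ now be the section ring of any ample line bundle on a flag variety $G/P$, let $d=\dim A$, and let $e$ be the initial degree of the canonical module. We prove, in all characteristics, that
\[
HH^i(A)_{-e-s}=0\qquad\text{for } s>\max(0,\,i-d+1),
\]
and that $HH^i(A)$ lies in two internal degrees once $i\ge 2d$. For $p=0$ and $A$ Gorenstein this gives the graded character of $\Ext^i_A(\bigwedge^a\LL,A)$ for all $a$ and all $i\ge d$, where $\LL$ is the cotangent complex. It also gives a vanishing theorem of Bott type on $G/P$. These results are in Section \ref{general}, and Section \ref{iso} applies them to isotropic Grassmannians.

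The modules $T^i_A$ themselves do depend on the characteristic. For a Pl\"ucker algebra, $T^d_A$ is dual to the torsion of $\Omega_A$. Wahl \cite[Problem 2.7]{Wa} asked whether this torsion lies in degree $2$, and \cite{CI} confirms it for $p=0$. In Theorem \ref{torsion} we compute $T^d_A$ for $p>0$, and find torsion in each degree $s\ge3$ with $s(p-1)<r$.

Several ingredients have precedents. The reduction of the lower $T^i$ to sheaf cohomology is due to Schlessinger and Svanes, see \cite{Sv}, and we take the use of the Atiyah class from \cite{CI}. The vanishing of $T^{d-1}_A$ is closely related to the surjectivity of Gaussian maps, proved by Kumar \cite{Ku} for $p=0$ and by Mehta and Parameswaran \cite{MP} for Grassmannians with $p$ odd. Inamdar and Mehta \cite{IM} and Bezrukavnikov \cite{Be} showed that $A$ is Koszul by splitting a \emph{chain} of diagonals in $(G/P)^m$. We need a \emph{cycle} of diagonals. These are not transversal, so we move one of them by a variable element of $G$. The splitting then comes from the Steinberg module, as in \cite{LT} and \cite{Th}. Altmann and Stevens \cite{AS} computed all $T^i$ for cones over rational normal curves, and Movshev and Schwarz \cite{MS} studied Hochschild cohomology for the cone of pure spinors by Koszul duality.

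\section{Preliminaries}
Our statements are unaffected by field extension, so we take $k$ algebraically closed. A star denotes the dual, and $H_j=H^{-j}$ for complexes.

\subsection{Cones over flag varieties}\label{cones}
Let $G$ be semisimple and simply connected, and let $P$ be a reduced parabolic subgroup. Assume that $X=G/P$ has dimension $d-1\ge1$, and fix an ample line bundle $\CO(1)$ on it. For a line bundle $N$ put
\[
M(N)=\bigoplus_{s\ge0}H^0(X,N(s)),\qquad A=M(\CO_X).
\]
Let $\m$ be the irrelevant ideal and $U=\Spec A\setminus\{\m\}$. We use the following facts from \cite[Chapter 3]{BK}. A line bundle with a non-zero section is globally generated and has no higher cohomology. Multiplication of sections of two such bundles is surjective. The algebra $A$ is normal, Cohen--Macaulay and Koszul. All these objects have flat models over $\ZZ$.

Let $e$ be the least integer with $H^0(X,\omega_X(e))\ne0$. Then $\omega_A=M(\omega_X(e))(-e)$, and $A$ is Gorenstein exactly when $\omega_X=\CO(-e)$. Let $C$ be a complex of graded free $A$-modules in non-negative homological degrees with finitely generated homology modules. Since $R\Hom(\omega_A,\omega_A)=A$, local duality gives
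\begin{equation}\label{dual}
\Ext^i_A(C,A)_{-e-s}\simeq \Bigl(H^{d-i}_\m\bigl(C\otimes_AM(\omega_X(e))\bigr)_s\Bigr)^*.
\end{equation}

The $a$-forms of degree $0$ on $U$ make up a vector bundle $\CF^a$ on $X$. Contraction $\iota$ with the Euler field gives an exact sequence
\begin{equation}\label{atiyah}
0\to\Omega^a_X\to\CF^a\to\Omega^{a-1}_X\to0 .
\end{equation}
For $\CF=\CF^1$ this is the Atiyah extension, whose class is $c_1(\CO(1))$ up to sign.

\subsection{Cotangent and Hochschild cohomology}
Choose a graded simplicial resolution $R_\bullet\to A$ by polynomial rings and set $\LL^a=\Omega^a_{R_\bullet}\otimes_{R_\bullet}A$. This complex is quasi-isomorphic to $\Omega^a_{R_\bullet}$. The cotangent complex is $\LL=\LL^1$, and $T^i_A=\Ext^i_A(\LL,A)$. Let $M=M(N)$. As $U$ is smooth, the higher homology of $\LL^a\otimes M$ has finite length. Hence
\begin{equation}\label{hyper}
H^i_\m(\LL^a\otimes M)=\begin{cases}H^i_\m(\Omega^a_A\otimes M)& i\ge0,\\ H_{-i}(\LL^a\otimes M)& i<0.\end{cases}
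\end{equation}

For a bimodule $M$ let $C(A,M)$ be the normalized Hochschild complex, with $M\otimes_k\m^{\otimes h}$ in homological degree $h$. The left action on $M$ makes it a complex of $A$-modules. We have $HH^i(A)=\Ext^i_A(C(A,A),A)$, and $C(A,M)=C(A,A)\otimes_AM$ if $M$ is symmetric.

\begin{lemma}\label{hkr}
Let $M=M(N)$, $a\ge0$ and $j\in\ZZ$. Assume that $p=0$, or that $p>\max(d,a)$ and $p\ge a+j$. Then $H^{-j}_\m(\LL^a\otimes M)$ is a graded quotient of $H^{-a-j}_\m(C(A,M))$. Moreover $H_j(\LL^a\otimes M)_s=0$ for $s<a+j$.
\end{lemma}
\begin{proof}
Put $c=p$ if $p>0$, and take $c>\max(d,a,a+j)$ otherwise. For a polynomial ring $R$ we have $H_b(C(R,R))=\Omega^b_R$. The natural $R$-linear chain map $x_0\otimes\dots\otimes x_b\mapsto x_0\,dx_1\cdots dx_b$ induces multiplication by $b!$ on this module \cite[1.3.16, 3.2.2]{Lo}. Applied to $R_\bullet$, these maps give a triangle
\[
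F\to C(A,M)\to\bigoplus_{b<c}(\LL^b\otimes M)[b],
\]
where the homology of $F$ is the abutment of a first quadrant spectral sequence with terms $H_l(\LL^b\otimes M)$, $b\ge c$, in total degree $l+b$. Thus $H_h(F)=0$ for $h<c$. Since $c>d$, all homology of $F$ is supported at $\m$. So the second arrow is surjective on $H_h$ and on $H^{-h}_\m$ for $h\le c$. Finally, $M\otimes\m^{\otimes h}$ is zero in internal degrees below $h$.
\end{proof}

\subsection{Homogeneous bundles on the Grassmannian}
Let $\dim E=n$, and let $\CR$ and $\CQ$ be the tautological subbundle and quotient bundle on $\GG(r,E)$, so that $\CO(1)=\det\CR^*$. Write $\Sch_\lambda$ for the Schur (dual Weyl) module, with $\Sch_{(1^i)}=\bigwedge^i$. For non-increasing $\alpha\in\ZZ^r$ and $\beta\in\ZZ^{n-r}$ put $\CV(\alpha|\beta)=\Sch_\alpha\CR^*\otimes\Sch_\beta\CQ^*$. We omit trailing zeros in $\beta$. The following parts of Bott's theorem hold in all characteristics.

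\begin{lemma}\label{bott}
If $\alpha_r\ge\beta_1$, then $\CV=\CV(\alpha|\beta)$ has no higher cohomology, $H^0(\CV)=\Sch_{(\alpha,\beta)}E^*$, and $H^0(\CV)$ generates the $A$-module $\bigoplus_{s\ge0}H^0(\CV(s))$. All cohomology of $\CV$ vanishes in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\alpha_r=\beta_1-1$;
\item[\rm(b)] $\beta=0$ and $r-n\le\alpha_r\le-1$;
\item[\rm(c)] $\beta=0$, $r\ge2$, $\alpha_r=r-n-1$ and $\alpha_{r-1}\le-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\CV$ is the derived direct image of the line bundle of weight $(\alpha,\beta)$ on the full flag variety. The first claim therefore follows from Section \ref{cones}. In case (a) this line bundle has degree $-1$ on the fibres of a $\PP^1$-bundle.

If $\beta=0$ we may instead use $\bigotimes_i(\CR_i/\CR_{i-1})^{-\alpha_i}$ on the variety of flags $\CR_1\subset\dots\subset\CR_r$. Forgetting $\CR_r$ is a $\PP^{n-r}$-bundle, and the fibre degree is $\alpha_r$. This proves (b). In case (c) the only non-zero direct image is the line bundle of weight $(\alpha_1+1,\dots,\alpha_{r-1}+1)$. The argument for (b) applies to it with $r-1$ in place of $r$.
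\end{proof}

\section{Computing Hochschild and cotangent cohomology}\label{general}
In this section $X$ is any flag variety. We first work in arbitrary characteristic and then specialize.

\subsection{A cycle of diagonals}
Let $\mathcal I$ be the ideal sheaf of the diagonal $\Delta\subset X\times X$. For $m\ge1$ define $q_i\colon X^m\to X\times X$ by $q_i(x)=(x_i,x_{i+1})$, where $x_{m+1}=x_1$. Set
\[
\CK_m=Lq_1^*\mathcal I\otimes^L\dots\otimes^LLq_m^*\mathcal I .
\]

\begin{proposition}\label{cycle}
If $\CL$ is an ample line bundle on $X^m$, then $H^i(X^m,\CK_m\otimes\CL)=0$ for $i>0$.
\end{proposition}
\begin{proof}
The complex $R\Gamma(\CK_m\otimes\CL)$ is obtained by base change from a perfect complex over $\ZZ$. By semicontinuity we may assume $p>0$. We use three properties of Frobenius splittings \cite[1.2.1, 1.1.8, 1.2.8]{BK}.
\begin{itemize}
\item Compatibly split subschemes are reduced. Their unions, intersections and irreducible components are compatibly split.
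\item Along a proper map $f$ with $f_*\CO=\CO$ a splitting descends, compatibly with the images of compatibly split subschemes.
\item If $Z$ is compatibly split in a scheme which is projective over an affine scheme, then an ample twist of the ideal sheaf of $Z$ has no higher cohomology.
\end{itemize}
On a smooth variety, sections $\theta$ of $\omega^{1-p}$ correspond to maps $\phi_\theta\colon F_*\CO\to\CO$, where $F$ is the Frobenius map. This respects products of varieties, and $\phi_{f\theta}(h)=\phi_\theta(fh)$ \cite[\S1.3]{BK}.

\emph{Step 1: a splitting.} Let $Y=G/B$ and let $L_\rho$ be the square root of $\omega_Y^{-1}$. The Steinberg module $\St=H^0(Y,L_\rho^{p-1})$ is simple, even for the first Frobenius kernel $G_1$ \cite[II.3.15, II.3.18]{Ja}. The formula $\langle v,w\rangle=\phi_{vw}(1)^p$ defines a non-degenerate invariant bilinear form on $\St$; see \cite{LT} or \cite[\S2.3]{BK}.

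Let $\sigma$ be a non-zero invariant section of $L_\rho\boxtimes L_\rho$. It vanishes exactly on the complement of the open $G$-orbit in $Y\times Y$. By Schur's lemma we can scale it so that $\sigma^{p-1}=\sum_l v_l\otimes v^l$ for dual bases of $\St$. Consider the smooth maps
\[
\tilde q_i\colon G\times Y^m\to Y\times Y,\qquad (g,y)\mapsto(y_i,y_{i+1}),\quad\text{where now } y_{m+1}=gy_1 .
\]
Using the linearization of $L_\rho$, we regard $\theta=\prod_i\tilde q_i^*\sigma^{p-1}$ as an element of $k[G]\otimes H^0(Y,\omega_Y^{1-p})^{\otimes m}$. Apply the linear form $\vartheta\mapsto\phi_\vartheta(1)^p$ to each of the last $m$ factors. This contracts the $m$ tensors $\sum v_l\otimes v^l$ cyclically, and leaves the function
\[
\chi(g)=\sum_l\langle v_l,g^{-1}v^l\rangle=\operatorname{tr}(g^{-1}\mid\St).
\]
Consequently $\phi_{\eta\theta}(1)=\phi_\eta(\chi)\in k[G]$ for every $\eta\in H^0(G,\omega_G^{1-p})$.

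The algebra $k[G_1]^*$ maps onto $\End(\St)$, so the restriction of $\chi$ to $G_1$ is non-zero. Now $k[G_1]$ is the fibre at $1$ of the vector bundle $F_*\CO_G$, and $G$ is affine. We can therefore choose $\eta$ so that $f=\phi_\eta(\chi)$ does not vanish at $1$. Let $G^\circ=\{f\ne0\}$. Then $f^{-1}\phi_{\eta\theta}$ is a splitting of $G^\circ\times Y^m$.

\emph{Step 2: compatibility.} Since $\tilde q_i^*\sigma^{p-1}$ divides $\theta$, the divisor of $\tilde q_i^*\sigma$ is compatibly split. Hence so is the preimage under $\tilde q_i$ of each orbit closure of codimension one. An orbit closure of codimension $c\ge2$ lies in two distinct orbit closures of codimension $c-1$, and is a component of their intersection. As $\tilde q_i$ is smooth, induction shows that the preimage of every orbit closure is compatibly split. This applies to the diagonal.

Now push the splitting down to $G^\circ\times X^m$. It is compatible with the subvarieties $Z_i=\{x_i=x_{i+1}\}$, where $x_{m+1}=gx_1$, since these are the images of the corresponding subvarieties upstairs. (For $m=1$ this uses that every element of $P$ lies in a Borel subgroup of $P$.) If $\mathcal J$ is the ideal sheaf of $\bigcup Z_i$, it follows that $\mathcal J\otimes\CL$ has no higher cohomology.

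\emph{Step 3: specialization.} The $Z_i$ are the preimages of the $m$ consecutive diagonals of $X^{m+1}$ under the smooth map $(g,x)\mapsto(x_1,\dots,x_m,gx_1)$. They are therefore transversal, and $\mathcal J$ is the derived tensor product of their ideal sheaves. Each of these is a flat pullback of $\mathcal I$. So the derived restriction of $\mathcal J$ to $\{1\}\times X^m$ is $\CK_m$. By base change,
\[
R\Gamma(X^m,\CK_m\otimes\CL)\simeq H^0(G^\circ\times X^m,\mathcal J\otimes\CL)\otimes^L_{k[G^\circ]}k .
\]
The right side has no cohomology in positive degrees.
\end{proof}

\subsection{Local cohomology of the Hochschild complex}

\begin{theorem}\label{hoch}
Let $N$ be a globally generated line bundle on $X$, in any characteristic. Then
\[
H^i_\m\bigl(C(A,M(N))\bigr)_s=0\qquad\text{if } s\ge1\text{ and } i+s>1 .
\]
If $N$ is ample, this group vanishes whenever $s\ge0$ and $i+s>0$.
\end{theorem}
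\begin{proof}
Assume first that $N$ is ample. We begin with the auxiliary bimodule
\[
\widetilde M(N)=\bigoplus_{b,b'\ge0}H^0(X,N(b+b'))\,u^bv^{b'},
\]
graded by $b+b'$. An element $f\in A_c$ acts by $fu^c$ on the left and by $fv^c$ on the right.

Let $\CB=\bigoplus_s\CB_s$ be the normalized two-sided bar complex on $X\times X$. In homological degree $h$, the term of $\CB_s$ is
\begin{equation}\label{bar}
\bigoplus\bigl(\CO(b)\boxtimes\CO(b')\bigr)\otimes A_{c_1}\otimes\dots\otimes A_{c_h},
\end{equation}
summed over $b,b'\ge0$ and $c_l\ge1$ with $b+b'+\sum c_l=s$. Multiplication gives an augmentation $\CB\to\bigoplus_{s\in\ZZ}\CO_\Delta(s)$, which is linear for the action of $A$ through the first factor. Apply $R\Gamma(X,L\Delta^*(-)\otimes N)$. Since the bundles $N(b+b')$ have no higher cohomology, we get a triangle of complexes of graded $A$-modules
\begin{equation}\label{tri}
C(A,\widetilde M(N))\to D(N)\to Z,\qquad D(N)_s=R\Gamma(X,L\Delta^*\CO_\Delta\otimes N(s)).
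\end{equation}

We compute $Z_s$ for $s\ge0$. On $X^{s+2}$, with coordinates $x_0,\dots,x_{s+1}$, consider
\[
\bigotimes_{l=0}^{s}\bigl[\CO\to\CO_{\{x_l=x_{l+1}\}}\bigr]\otimes\bigl(\CO\boxtimes\CO(1)^{\boxtimes s}\boxtimes\CO\bigr),
\]
in cohomological degrees $0,\dots,s+1$. By transversality this is the twisted derived tensor product of the ideal sheaves of the consecutive diagonals. Its summands correspond to the divisions of $\{0,\dots,s+1\}$ into intervals. Push it forward by $(x_0,x_{s+1})$; no summand has higher direct images. Intervals of sizes $b+1,c_1,\dots,c_h,b'+1$ contribute the summand shown in \eqref{bar}, and the division with one interval contributes $\CO_\Delta(s)$. The differentials multiply adjacent factors. After rescaling summands by signs and shifting by $s+1$, the direct image is thus the cone of $\CB_s\to\CO_\Delta(s)$. Base change along $\Delta$ identifies $x_0$ with $x_{s+1}$, so
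\[
Z_s\simeq R\Gamma\bigl(X^{s+1},\CK_{s+1}\otimes(N\boxtimes\CO(1)^{\boxtimes s})\bigr)[s+1].
\]
By Proposition \ref{cycle}, $H^i(Z)_s=0$ when $s\ge0$ and $i+s\ge0$.

In particular each $H^i(Z)$ vanishes in large internal degrees, so $R\Gamma_\m Z=Z$. The complex $L\Delta^*\CO_\Delta$ has cohomology sheaves $\Omega^a_X$. Hence $D(N)$ is a finite iterated extension of shifts of the complexes $\bigoplus_{s\in\ZZ}R\Gamma(X,\Omega^a_X\otimes N(s))$. Each of these is $R\Gamma$ of a coherent sheaf on $U$, so $R\Gamma_\m D(N)=0$. Now \eqref{tri} gives $R\Gamma_\m C(A,\widetilde M(N))\simeq Z[-1]$, and therefore
\begin{equation}\label{aux}
H^i_\m\bigl(C(A,\widetilde M(N))\bigr)_s=0\qquad\text{if }s\ge0\text{ and }i+s>0 .
\end{equation}
With $N(1)$ in place of $N$, this also holds for $s=-1$. Indeed, the group is then $H^{i-1}(D(N)_0)$, and $D(N)_0$ has no positive cohomology by the degree $0$ part of \eqref{tri}.

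The claim for ample $N$ now follows from \eqref{aux} and the exact sequence of bimodules
\[
0\to\widetilde M(N(1))(-1)\xrightarrow{\,u-v\,}\widetilde M(N)\xrightarrow{\,u,v\mapsto1\,}M(N)\to0 .
\]
If $N$ is only globally generated, use
\[
0\to M(N(1))(-1)\to M(N)\to H^0(X,N)\to0 .
\]
The first term is covered by the ample case. The last is a sum of copies of $k$, and $H^i_\m(C(A,k))_s=\operatorname{Tor}^A_{-i}(k,k)_s$ vanishes for $i+s\ne0$ because $A$ is Koszul.
\end{proof}

\begin{corollary}
In any characteristic, $HH^i(A)_{-e-s}=0$ for $s>\max(0,i-d+1)$. If $i\ge2d$, then $HH^i(A)$ is concentrated in degrees $d-e-i$ and $d-e-i-1$. Only the first of these occurs if $\omega_X(e)$ is ample.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{hoch} combined with \eqref{dual}. Let $C=C(A,M(\omega_X(e)))$. Since $U$ is smooth of dimension $d$, the module $H_h(C)$ is supported at $\m$ for $h>d$. So for $h=i-d\ge d$ we have $H^{-h}_\m(C)\subseteq H_h(C)$, which is zero in degrees below $h$. Theorem \ref{hoch} bounds the degrees from above.
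\end{proof}

\subsection{Exterior powers of the cotangent complex}
Under the hypotheses of Lemma \ref{hkr} on $p$, $a$ and $j$, Theorem \ref{hoch} gives
\begin{equation}\label{van}
H^{-j}_\m(\LL^a)_s=0\qquad\text{for } s>\max(0,\,a+j+1).
\end{equation}

\begin{corollary}\label{forms}
Let $p=0$ and $s\ge1$. Then $H^q(X,\Omega^a_X(s))=0$ for $q>\max(0,a-s)$. The map $(\Omega^a_A)_s\to H^0(X,\CF^a(s))$ is surjective for $s>a$ and bijective for $s>a+1$.
\end{corollary}
\begin{proof}
The map has kernel $H^0_\m(\Omega^a_A)_s$ and cokernel $H^1_\m(\Omega^a_A)_s$. For $q\ge1$ we have $H^q(\CF^a(s))=H^{q+1}_\m(\Omega^a_A)_s$. Since $d\iota+\iota d=s$ on forms of degree $s$, the operator $\iota d/s$ is a $k$-linear retraction of $\CF^a(s)$ onto $\Omega_X^a(s)$. Now use \eqref{hyper} and \eqref{van}.
\end{proof}

The vanishing for $q>a$ is due to Broer \cite{Br}, and the surjectivity for $a=1$ follows from \cite{Ku}.

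Let $H(t)=\sum_s[A_s]t^s$, with coefficients in the representation ring of $G$. We use the mutually inverse operations
\[
\Exp f=\exp\sum_{l\ge1}\frac{\psi^lf}{l},\qquad \Log f=\sum_{l\ge1}\frac{\mu(l)}{l}\log\psi^lf .
\]
Here $\mu$ is the M\"obius function, and the Adams operation $\psi^l$ raises the variables $t$ and $y$ to their $l$-th powers. For $0\le a<s$ define $W_{a,s}=H^{a+1-s}_\m(\LL^a)_s$. Note that $W_{0,s}=0$.

\begin{theorem}\label{char}
Assume that $A$ is Gorenstein, and let $j\ge0$.
\begin{enumerate}
\item[\rm(i)] If $p=0$ and $a\ge1$, then
\[
\Ext^{d+j}_A(\LL^a,A)\simeq W_{a,a+j+1}^*\oplus W_{a-1,a+j}^*,
\]
where $W^*_{b,s}$ is placed in degree $-e-s$. In the representation ring,
\[
(-1)^{s-1}[W_{a,s}]=\Bigl(\text{coefficient of $y^at^s$ in }\frac{\Exp((1-y)\Log H)}{1-y}\Bigr)-(-1)^a[H^0(X,\Omega^a_X(s))].
\]
In particular $T^{d+j}_A\simeq W^*_{1,j+2}$.
\item[\rm(ii)] If $p>\max(d,j+2)$, then $T^{d+j}_A$ has the same Hilbert function as in characteristic $0$.
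\end{enumerate}
\end{theorem}
\begin{proof}
The de Rham differential and $\iota$ act on the complexes $\Omega^a_{R_\bullet}$, and so on their homology. They preserve the torsion of $\Omega^\bullet_A$, which is the kernel of restriction to $U$. By \eqref{hyper}, for fixed $j\ge0$ and $s$ the groups $H^{-j}_\m(\LL^a)_s$, $a\ge0$, form a complex on which multiplication by $s$ is null-homotopic.

(i) By \eqref{van} and Lemma \ref{hkr}, for $s\ge1$ this complex is zero except at $a=s-j-1$ and $a=s-j$. It is exact, so $H^{-j}_\m(\LL^a)_{a+j}\simeq W_{a-1,a+j}$. The decomposition now follows from \eqref{dual}.

For $0\le b<s$ we compute the Euler characteristic of $R\Gamma_\m(\LL^b)_s$ in two ways. With $W_{-1,s}=0$, and using \eqref{atiyah}, we get
\[
(-1)^{b+1-s}\bigl([W_{b,s}]-[W_{b-1,s}]\bigr)=\chi(\LL^b)_s-\chi(\Omega^b_X(s))-\chi(\Omega^{b-1}_X(s)).
\]
Choose an equivariant minimal dg algebra resolution $\Sym V\to A$. The space $V$ is finite dimensional in each internal degree, and $\Exp\chi(V)=H$. Since $\LL^b$ is represented by $A\otimes\bigwedge^bV$, we have $\sum_b(-y)^b\chi(\LL^b)=\Exp((1-y)\Log H)$. Multiply the displayed equation by $(-1)^b$, sum over $b\le a$, and apply Corollary \ref{forms}.

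(ii) For $l=j$ and $l=j+1$, the neighbours of $H^{-l}_\m(\LL)_{l+1}$ in the above complex are $H^{-l}_\m(A)_{l+1}=0$ and $H^{-l}_\m(\LL^2)_{l+1}$. The latter is zero by Lemma \ref{hkr}. As $l+1$ is invertible, $H^{-l}_\m(\LL)_{l+1}=0$. Together with \eqref{van} and Lemma \ref{hkr}, this shows that $H^{-j}_\m(\LL)$ lies in degree $j+2$, and that $H^{-j\pm1}_\m(\LL)_{j+2}=0$. The complex $R\Gamma_\m(\LL)_{j+2}$ comes by base change from a complex over $\ZZ$ with finitely generated cohomology groups. By universal coefficients, those in degrees $-j$ and $-j+1$ have no $p$-torsion. Thus $\dim H^{-j}_\m(\LL)_{j+2}$ is the same as in characteristic $0$.
\end{proof}

\section{The cotangent cohomology of the Pl\"ucker algebra}
Now $X=\GG(r,E)$ with $\dim E=n$, so that $\omega_X=\CO(-n)$ and $d=r(n-r)+1$. The arguments above are equivariant for $\GL(E)$. Because $\GG(r,n)\simeq\GG(n-r,n)$, the following theorem omits only projective spaces and the quadric $\GG(2,4)$.

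\begin{theorem}\label{main}
Let $A$ be the Pl\"ucker algebra of $\GG(r,n)$ over a field of characteristic $p\ge0$, where $2\le r\le n/2$ and $n\ge5$.
\begin{enumerate}
\item[\rm(i)] $T^i_A=0$ for $1\le i\le d-1$, and $T^d_A=0$ if and only if $r=2$.
\item[\rm(ii)] $T^i_A\ne0$ for every $i>d$ outside the list $(*)$ of the introduction.
\item[\rm(iii)] In the cases $(*)$, $T^i_A=0$ provided that $p=0$ or $p>i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{dual}, \eqref{hyper} and Proposition \ref{low} below. For $p=0$, parts (ii) and (iii) follow from Theorem \ref{char}(i) and Proposition \ref{high} below, with $i=d+s-2$. Theorem \ref{char}(ii) then gives (iii) for $p>i$. Finally, in each internal degree $T^\bullet_A$ is the cohomology of $K\otimes k$ for a complex $K$ of finitely generated free abelian groups independent of $k$. So non-vanishing for $p=0$ implies non-vanishing for all $p$.
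\end{proof}

We keep these assumptions on $r$ and $n$ for the rest of the section.

\subsection{About $T^i_A$ for $i\le d$}

\begin{proposition}\label{low}
In any characteristic, $H^i_\m(\Omega_A)=0$ for $1\le i\le d-1$. The module $H^0_\m(\Omega_A)$ is zero if $r=2$. In general it vanishes in degrees below $2$, and
\[
\dim H^0_\m(\Omega_A)_2=\sum_{3\le i\le r,\ i\text{ odd}}\dim\Sch_{(2^{r-i},1^{2i})}E .
\]
\end{proposition}
\begin{proof}
We first show that $H^q(\Omega_X(s))=0$ for $0<q<d-1$, apart from $H^1(\Omega_X)=k$. We have
\[
\Omega_X(s)=\CV(s^{r-1},s-1\,|\,1),\qquad \Theta_X(m)=\CV(m+1,m^{r-1}\,|\,0^{n-r-1},-1).
\]
Lemma \ref{bott} settles $s\ge1$, and with Serre duality it settles $s\le-n$. For the other twists we use the exact sequences
\begin{gather*}
0\to\Omega_X\to\CR\otimes E^*\to\CR\otimes\CR^*\to0,\qquad
0\to\CR\otimes\CR^*\to E\otimes\CR^*\to\Theta_X\to0,\\
0\to\CO_X\to\CR\otimes\CR^*\to\mathcal P\to0,\qquad \mathcal P=\CV(1,0^{r-2},-1\,|\,0).
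\end{gather*}
If $r-n<s\le0$, then $\CR(s)$ and $\mathcal P(s)$ have no cohomology by Lemma \ref{bott}(b). So $H^q(\Omega_X(s))=H^{q-1}(\CO(s))$, which is $k$ for $(q,s)=(1,0)$ and zero otherwise.

If $-n<s\le r-n$, Serre duality leads to $\Theta_X(m)$ with $-r\le m\le-1$. By (b), the bundles $\CO(m)$ and $\CR^*(m)$ have no cohomology. Neither does $\mathcal P(m)$: case (b) applies unless $n=2r$ and $m=-r$, and then $r\ge3$ and (c) applies. This proves the first claim.

The class $c_1(\CO(1))$ is non-zero, as one sees by restricting to a line. So the connecting map $H^0(\CO_X)\to H^1(\Omega_X)$ of \eqref{atiyah} is bijective. It follows that $H^q(\CF(s))=0$ for $0<q<d-1$ and all $s$, that is, $H^i_\m(\Omega_A)=0$ for $2\le i\le d-1$. It also follows that $H^0(\CF(s))=0$ for $s\le0$.

Let $I$ be the Pl\"ucker ideal and $\CN$ the conormal bundle, so that
\begin{equation}\label{conormal}
0\to\CN\to A_1\otimes\CO(-1)\to\CF\to0
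\end{equation}
is exact. The tautological sequence filters the middle term $\bigwedge^rE^*\otimes\det\CR$, with quotients $\bigwedge^i\CR\otimes\bigwedge^i\CQ^*$ for $0\le i\le r$. At the origin of a standard chart, the $i$-th quotient is spanned by the $i\times i$ minors. The fibre of $\CN$ consists of the linear forms vanishing there to second order. Hence $\CN(s)$ is filtered with quotients
\begin{equation}\label{filt}
\CV(s^{r-i},(s-1)^i\,|\,1^i),\qquad 2\le i\le r .
\end{equation}
By Lemma \ref{bott}, $H^1(\CN(s))=0$ for $s\ge1$, and $H^0(\CN(s))=0$ for $s\le1$. So $\Omega_A\to\bigoplus_sH^0(\CF(s))$ is onto, which means $H^1_\m(\Omega_A)=0$. Its kernel is
\[
H^0_\m(\Omega_A)=\Bigl(\bigoplus_{s\ge2}H^0(\CN(s))\Bigr)\Big/A\cdot dI_2 .
\]
The map $d$ is injective on $I_2$, because a non-zero quadric with zero differential is a square. So the degree $2$ part has dimension $h^0(\CN(2))-\dim I_2$. This is independent of $p$, and it has the stated value because $I_2$ is the sum of the $\Sch_{(2^{r-i},1^{2i})}E^*$ with $i\ge2$ even when $p=0$. If $r=2$, the degree $2$ part is zero, and it generates the module by Lemma \ref{bott}.
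\end{proof}

\subsection{About $T^i_A$ for $i>d$}
In this subsection $p=0$. Put $w_s=\dim W_{1,s}=\dim T_A^{d+s-2}$. By \eqref{atiyah}, \eqref{conormal} and \eqref{filt}, the case $a=1$ of Theorem \ref{char}(i) reads
\begin{equation}\label{series}
\sum_{s\ge2}(-t)^s[W_{1,s}]=H\cdot\bigl(\Log H-[A_1]t\bigr)+\sum_{s\ge2}\sum_{i=2}^r[\Sch_{(s^{r-i},(s-1)^i,1^i)}E^*]\,t^s .
\end{equation}

\begin{proposition}\label{high}
Let $s\ge3$. Then $w_s=0$ exactly in the following cases: $r=2$ and $s=4$; $(r,n)=(2,5)$ and $s\in\{3,6,7,8,10\}$; $(r,n)=(2,6)$ and $s=6$; $(r,n)=(3,6)$ and $s=3$.
\end{proposition}
\begin{proof}
\emph{Step 1: small cases.} Define integers $\ell_c$ by $\sum_s(\dim A_s)t^s=\prod_c(1-t^c)^{-\ell_c}$. Taking dimensions in \eqref{series} gives
\[
(-1)^sw_s=\sum_{c=2}^s\ell_c\dim\Sch_{((s-c)^r)}E+\sum_{i=2}^r\dim\Sch_{(s^{r-i},(s-1)^i,1^i)}E .
\]
Weyl's dimension formula yields the following values of $\ell_2,\ell_3,\dots$:
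{\small\[
\begin{array}{c|l}
(2,5)&-5,\,5,\,-10,\,24,\,-55,\,120,\,-270,\,640,\,-1524,\,3600,\,-8610,\,20880,\,-50820\\
(2,6)&-15,\,35,\,-126,\,504,\,-2030,\,8280,\,-34650,\,147840,\,-637812\\
(2,7),(3,6)&-35,\,140,\,-784,\,4788,\,-30030,\,192960,\,-1268001,\,8470140,\,-57272418\\
(2,8)&-70,\,420,\,-3360
\end{array}
\]}%
Substituting them, we obtain these values of $w_s$:
\[
\begin{array}{c|rrrrrrrr}
s&3&4&5&6&7&8&9&10\\\hline
(2,5)&0&0&1&0&0&0&15&0\\
(2,6)&1&0&21&0&120&384&1904&5886\\
(2,7)&7&0&196&224\\
(2,8)&28&0\\
(3,6)&0&35&112&630&3488&23865&142512&883008
\end{array}
\]
For $(2,5)$ we also get $w_{11}=10$, $w_{12}=70$, $w_{13}=125$ and $w_{14}=200$.

\emph{Step 2: $\GG(2,5)$ with $s\ge15$.} Restrict \eqref{series} to the torus acting on $E^*$ by $\operatorname{diag}(1,1,1,1,u)$, and let $f(t)$ be the coefficient of $u^3$. The Pfaffian resolution of $A$ gives
\[
H=\frac{1-(1+4u)t^2+(4u+u^2)t^3-u^2t^5}{(1-t)^6(1-ut)^4}=\frac{(1-t^2)(1-zu+t^3u^2)}{(1-t)^6(1-ut)^4},
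\]
where $z=z(t)=4t^2/(1+t)$. Modulo $u^4$ we have
\begin{align*}
(1-t)^5H&=(1+t)+4tu+(10t^2-5t^3+t^4)u^2+(20t^3-16t^4+4t^5)u^3,\\
\Log H-[A_1]t&=-t^2-zu+\Bigl(t^3-\frac{z^2-z(t^2)}2\Bigr)u^2+\Bigl(zt^3-\frac{z^3-z(t^3)}3\Bigr)u^3 .
\end{align*}
By the branching rule, the coefficient of $u^3$ in the last sum of \eqref{series} is
\[
\sum_{c\ge3}\dim\Sch_{(c,c-2,1)}k^4\;t^{c+1}+\sum_{c\ge4}\dim\Sch_{(c,c-3,1,1)}k^4\;t^{c+1}=\frac{36t^4-20t^5+4t^6}{(1-t)^5}.
\]
Adding these rational functions gives
\[
f(-t)=\frac{4t^9}{(1-t^3)(1-t^4)} .
\]
The coefficient of $t^s$ here is the dimension of a weight space of $W_{1,s}$, and it is positive for all $s\ge15$. With Step 1, this settles $\GG(2,5)$.

\emph{Step 3: the general case.} The Pl\"ucker algebra is a functor of $E^*$, so that of $\GG(r,n-1)$ is a graded algebra retract of that of $\GG(r,n)$. By duality the same holds for $\GG(r-1,n-1)$. As $W_{1,s}=H_{s-2}(\LL)_s$ is functorial in $A$, the number $w_s$ is non-decreasing in both $r$ and $n-r$.

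Comparison with $(2,5)$ leaves only $s\in\{3,4,6,7,8,10\}$ as possible zeros. The table then settles $(2,6)$ and $(3,6)$. If $r\ge3$ and $n\ge7$, we may compare with both of these, and they have no common zero. If $r=2$ and $n\ge7$, comparison with $(2,6)$ and $(2,7)$ leaves only $s=4$. For $r=2$, the space $W_{1,4}$ is a homogeneous polynomial functor of $E^*$ of degree $8$. It vanishes for $n=8$, and hence for all $n$.
\end{proof}

The entry $w_3=1$ for $\GG(2,6)$ is the non-zero module $T^{10}_A$ found in \cite{CI}.

\subsection{About $T^d_A$ in positive characteristic}
Let $p>0$. Proposition \ref{low} describes the torsion of $\Omega_A$ in degrees at most $2$. Fix $s\ge3$, put $V=k^s$, and consider the $\GL(V)$-module
\[
\Lambda=\textstyle\bigwedge^{sr}(V\otimes E)\otimes(\det V)^{-r}.
\]
A superscript $(\nu)$ denotes the $\nu$-th Frobenius twist.

\begin{theorem}\label{torsion}
For $s\ge3$ there are isomorphisms
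\[
(T^d_A)_{-n-s}\simeq\bigl(H^0_\m(\Omega_A)_s\bigr)^*\simeq\bigoplus_{\nu\ge1}\Hom_{\GL(V)}\bigl(\mathfrak{sl}(V)^{(\nu)},\Lambda\bigr).
\]
This space is zero if $p>r$, and non-zero if $s(p-1)<r$.
\end{theorem}

Let $\Pi\subset\End(V)$ be the variety of idempotents of rank one. Call $f\in k[\Pi]$ a \emph{frame function} if, for orthogonal $\pi,\pi'\in\Pi$, the sum $f(\pi)+f(\pi')$ depends only on $\pi+\pi'$. Let $\Phi$ be the space of frame functions. It contains $\Phi_0=\End(V)^*$, in which the trace is the constant function $1$. The next lemma is an algebraic analogue of Gleason's theorem \cite{Gl}, from which we borrow the terminology.

\begin{lemma}\label{frame}
The space $\Phi$ is spanned by the $p^\nu$-th powers of elements of $\Phi_0$, and $\Phi/k=\bigoplus_{\nu\ge0}(\mathfrak{sl}(V)^*)^{(\nu)}$.
\end{lemma}
\begin{proof}
These powers are clearly frame functions. Conversely let $f\in\Phi$, and write points of $\Pi$ as $x\otimes y$ with $y(x)=1$. Given independent $x',x''\in\ker y$, choose $y'\in V^*$ with $y'(x')=1$ and $y'(x)=y'(x'')=0$. The idempotents $(x+bx'+b'x'')\otimes y$ and $x'\otimes(y'-by)$ are orthogonal, and their sum is independent of $b$. Therefore
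\[
f((x+x'+b'x'')\otimes y)-f((x+b'x'')\otimes y)
\]
is independent of $b'$. Since $s\ge3$, independent pairs $x',x''$ are dense. So $x'\mapsto f((x+x')\otimes y)-f(x\otimes y)$ is additive on $\ker y$. The same holds with the roles of $x$ and $y$ exchanged.

The variety $\Pi$ is the complement of the incidence divisor $Z=\{y(x)=0\}$ in $\PP(V)\times\PP(V^*)$. If $f$ is not constant, write $f=g(x,y)/y(x)^c$ with $g$ of bidegree $(c,c)$, $c\ge1$ and $g|_Z\ne0$. The degree $c$ part of the additive polynomial above is $g(x',y)$. Hence $c$ is a power of $p$, and on each fibre of either projection of $Z$ the form $g$ is the $c$-th power of a linear form.

Suppose $c>1$, and divide $g|_Z$ by the $c$-th power of a non-zero section of $\CO_Z(1,1)$. The resulting rational function is killed by the vector fields tangent to either family of fibres. In the usual contact coordinates on $Z$ these families are spanned by the $\partial_{\xi_i}$ and the $\partial_{x_i}+\xi_i\partial_z$, whose brackets include $\partial_z$. So the function has zero differential. As $Z$ is smooth, $g|_Z$ is the $p$-th power of a section of $\CO_Z(c/p,c/p)$. Repeating this, we get $g|_Z=g_1^c|_Z$ for a bilinear form $g_1$.

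Now $f-(g_1/y(x))^c$ is a frame function with a pole of smaller order, and induction proves the first claim. The sum is direct modulo constants because the pole orders $p^\nu$ are distinct. Finally, $\Phi_0/k=\mathfrak{sl}(V)^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The first isomorphism is \eqref{dual}. A basis of $E$ gives a decomposition
\begin{equation}\label{tilt}
\Lambda=\bigoplus_{c_1+\dots+c_n=sr}\textstyle\bigwedge^{c_1}V\otimes\dots\otimes\bigwedge^{c_n}V\otimes(\det V)^{-r}.
\end{equation}
So $\Lambda$ and $\Phi_0\otimes\Lambda$ have good filtrations. Such modules have no higher $\GL(V)$-cohomology, and the dimension of their invariants depends only on the character \cite[II.4.13, II.4.16, II.4.21]{Ja}. The Cauchy formula for $\bigwedge^{sr}(V\otimes E)$ thus gives
\begin{equation}\label{dims}
\begin{aligned}
\dim\Lambda^{\GL(V)}&=\dim A_s,\\
\dim(\Phi_0\otimes\Lambda)^{\GL(V)}&=\dim A_s+\dim\Sch_{(s^{r-1},s-1,1)}E=h^0(\CF(s)).
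\end{aligned}
\end{equation}

The zero weight space of $\Lambda$ is $(\bigwedge^rE)^{\otimes s}=(A_1^*)^{\otimes s}$. Permutation matrices permute its factors without signs, owing to the twist by $(\det V)^{-r}$. The subspace $A_s^*$ is spanned by the vectors $v^{\otimes s}$ with $v\in\bigwedge^rE$ decomposable. These are invariant, so $A_s^*=\Lambda^{\GL(V)}$ by \eqref{dims}. This last equality holds for every $s\ge1$, so it applies to blocks of $V$ as well. In particular $A^*_{s-1}\otimes A_1^*$ is the space of invariants of $\GL_{s-1}\times\GL_1$. Its elements $\omega$ correspond to the equivariant morphisms $f\colon\Pi\to\Lambda$, through $\omega=f(\pi_s)$, where $\pi_i$ is the $i$-th diagonal idempotent.

We have $(\Omega_A)_s=(A_{s-1}\otimes A_1)/A_{s-2}\,dI_2$. The space $dI_2$ is the image of $\ker(A_1\otimes A_1\to A_2)$ under $1+\tau$, where $\tau$ exchanges the two factors. Let $\tau$ act on the last two factors of $\omega$. Then $\omega$ is a functional on $(\Omega_A)_s$ exactly when
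\[
\omega+\tau\omega=f(\pi_s)+f(\pi_{s-1})
\]
lies in $(A_1^*)^{\otimes(s-2)}\otimes A_2^*$. This says that it is invariant under the last block $\GL_2$, which is the condition for $f$ to be a frame function. Hence
\[
(\Omega_A)_s^*=(\Phi\otimes\Lambda)^{\GL(V)} .
\]

The annihilator of the torsion has dimension $h^0(\CF(s))$ by Proposition \ref{low}. It is spanned by evaluations at tangent vectors of $U$, that is, by the vectors $v^{\otimes(s-1)}\otimes\xi v$ with $\xi\in\mathfrak{gl}(E)$. Such a vector corresponds to the map $\pi\mapsto(\pi\otimes\xi)\cdot v^{\otimes s}$, defined by the action of $\mathfrak{gl}(V\otimes E)$. This map is linear in $\pi$. By \eqref{dims} the annihilator therefore equals $(\Phi_0\otimes\Lambda)^{\GL(V)}$. As $H^1(\GL(V),\Phi_0\otimes\Lambda)=0$, the dual of the torsion is $(\Phi/\Phi_0\otimes\Lambda)^{\GL(V)}$. Lemma \ref{frame} now gives the formula.

The module $\mathfrak{sl}(V)^{(\nu)}$ is generated by a vector of weight $(p^\nu,0,\dots,0,-p^\nu)$, while all weights of $\Lambda$ have entries at least $-r$. This proves the vanishing for $p>r$.

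For the non-vanishing, let $S=\St\otimes V^{(1)}$, where $\St$ is the Steinberg module of $\GL(V)$ with highest weight $(p-1)(s-1,\dots,1,0)$. By \cite[II.3.17, II.3.19]{Ja}, $S$ is simple and is a Schur module. Its partition has $c=s(p-1)+1$ columns. The canonical map from a Weyl module to the corresponding Schur module factors through the tensor product of exterior powers given by the columns, and for $S$ it is bijective. So $S$ is a summand of a product of $c$ exterior powers of $V$, and then so is $S^*\otimes(\det V)^c$. If $c\le r$, adjoin $r-c$ factors $\bigwedge^sV$ and $n-r-c$ factors $\bigwedge^0V$. This shows that $S\otimes S^*$ is a summand of \eqref{tilt}. It contains $\mathfrak{sl}(V)^{(1)}$, because $\St\otimes\St^*$ contains the trivial module.
\end{proof}

\begin{remark}
If $\mathcal I_X$ is the ideal sheaf of the Pl\"ucker embedding, then $H^0_\m(\Omega_A)_s=H^1(\mathcal I_X^2(s))$, since both are the cokernel of $I_s\to H^0(\CN(s))$. Wahl's question therefore has a negative answer in each positive characteristic. For example, $H^1(\mathcal I_X^2(3))\ne0$ for $\GG(4,8)$ when $p=2$. So Theorem \ref{char}(ii) needs some restriction on $p$, although Theorem \ref{hoch} needs none.
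\end{remark}

\section{Isotropic Grassmannians}\label{iso}
Let $p=0$, and let $X$ be a symplectic or orthogonal Grassmannian of isotropic $r$-planes in its Pl\"ucker embedding. Assume that $X$ has Picard rank one and dimension at least $3$. Then $A$ is Gorenstein. Indeed, $\CO(1)$ generates the Picard group except on spinor varieties, where it is twice the generator and the index is even. The modules $T^i_A$ with $i\le d-3$ are studied in \cite[Section 4]{CI}, and Theorem \ref{char} computes those with $i\ge d$. Two indices remain.

\begin{proposition}
We have $T^{d-2}_A=0$ and $T^{d-1}_A\simeq H^0(X,\Omega_X(1))^*$. The latter is zero if and only if $X$ is symplectic or $r=1$.
\end{proposition}
\begin{proof}
The dual of $T^{d-2}_A$ is $H^2_\m(\Omega_A)=\bigoplus_sH^1(\CF(s))$. The terms with $s\ge1$ vanish by \eqref{van}. Those with $s<0$ vanish by \eqref{atiyah} and the Kodaira--Akizuki--Nakano theorem. The term with $s=0$ vanishes because $c_1(\CO(1))$ spans $H^1(\Omega_X)$.

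The dual of $T^{d-1}_A$ is the cokernel of $\Omega_A\to\bigoplus_sH^0(\CF(s))$. It is zero for $s\ge2$ by Corollary \ref{forms}, and for $s\le0$ because $H^0(\CF)=0$. For $s=1$ it is $H^0(\Omega_X(1))$ by \eqref{atiyah}.

The bundle $\Omega_X$ is an extension of $\CR\otimes\CR^\perp/\CR$ by $\Sym^2\CR$ in the symplectic case, and by $\bigwedge^2\CR$ in the orthogonal case. For $r\ge2$ the bundle $\bigwedge^2\CR(1)=\bigwedge^{r-2}\CR^*$ has sections. In the other cases the irreducible constituents of $\Omega_X(1)$ have highest weights among $(1^{r-1},-1,0,\dots,0)$ and $(1^{r-1},0,1,0,\dots,0)$. These are not dominant, so there are no sections.
\end{proof}

\begin{remark}
The 2014 preprint version of \cite[Theorem 4.1]{CI} asserts that $T^{d-2}_A$ vanishes only for two families. The proposition corrects this. The non-zero group $H^{d-2}(\Theta_X\otimes\omega_X)$ is cancelled by the Atiyah class, as it is for ordinary Grassmannians.
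\end{remark}

\end{document}
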